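\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\mfe}{\mathfrak{e}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\obj}{\mathfrak{Ob}}
\newcommand{\SF}{\mathsf{SF}}
\newcommand{\SFi}{\mathsf{SF}^{\mathsf{ind}}_{\mathsf{al}}}
\newcommand{\sU}{\mathsf{U}}
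\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\lochom}{\mathcal{H}om}
\newcommand{\locend}{\mathcal{E}nd}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\eu}{\chi_{\mathrm{top}}}
\newcommand{\MF}{\mathrm{MF}}

\title{Rank Two ADHM Wallcrossing by Conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the wallcrossing formula of Chuang, Diaconescu and
Pan for ADHM invariants of D6-rank two. Crossing a wall conjugates one element
of the stack function algebra by the stack function of semistable Higgs
sheaves, and the formula is read off from the logarithm of this relation. The
Behrend function identities required by the theory of Joyce and Song are also
proven for ADHM sheaves of all ranks.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{intro}

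ADHM sheaves on a curve first appeared in \cite{modADHM}, where they describe
the stable pair theory of local Calabi-Yau threefolds. Their stability
condition was made to depend on a real parameter in \cite{chamberI}, and the
resulting jumps of the invariants were computed in \cite{chamberII} for
framing of rank one. Chuang, Diaconescu and Pan then obtained a wallcrossing
formula for framing of rank two \cite[Thm. 1.1]{CDP}, following work of Toda
\cite{Toda2} and Stoppa \cite{Stoppa} on rank two D6-D0 invariants.

This paper gives a simpler proof of that formula. The proof in \cite{CDP}
controls Harder-Narasimhan filtrations near a wall by boundedness arguments,
and inverts the resulting stack function relations by induction. The outcome is
resummed into nested commutators, as in the Bell polynomial computation of
\cite[Sect. 2]{chamberII}, and the invariants are extracted from a universal
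enveloping algebra. These steps are replaced here by an integrality argument
and one relation,
\[
\mfp_+\ast\mfh=\mfh\ast\mfp_-,\qquad\text{hence}\qquad
\log\mfp_-=\mfh^{-1}\ast(\log\mfp_+)\ast\mfh .
\]
Here $\mfh$ is the stack function of semistable Higgs sheaves, and $\mfp_\pm$
collects the remaining Harder-Narasimhan factors on either side of the wall. Up
to rank two the logarithm has only a linear and a quadratic term, and their sum
is visibly a Lie element. It can therefore be integrated at once.

The ideas involved have clear precedents. Harder-Narasimhan identities in Hall
algebras go back to Reineke \cite{Reineke} and Joyce \cite{J-IV}. Conjugation by
unframed objects is used by Bridgeland \cite{BrCurve} and Mozgovoy \cite{Moz}
in rank one, and by Toda \cite{TodaHall} for higher rank objects under a
coprimality condition. The closest earlier calculations are
\cite[Sect. 4]{CDP} and the order two semi-primitive formula of Manschot,
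Pioline and Sen \cite[Sect. 4.5.2]{MPS}. Both take the formula of Kontsevich and
Soibelman \cite{KS} as their input and expand it in a Lie group. In particular
the corrected invariants \eqref{eq:B} below, and their transformation law, are
found there. The point of the present argument is that they are simply the
coefficients of $\log\mfp_\pm$. No general wallcrossing theorem is used, and
neither is any lemma of \cite{CDP}.

Throughout, $\CX=(X,M_1,M_2)$ consists of a smooth complex projective curve of
genus $g_X$ and two line bundles, with a fixed isomorphism
$M=M_1\otimes M_2\simeq K_X^{-1}$. Section (\ref{adhm}) recalls the invariants
$A_\delta(\beta,v)\in\IQ$, which count $\delta$-semistable ADHM sheaves with rank
and degree $\beta\in\IZ_{\geq1}\times\IZ$ and framing of dimension $v$. For $v=0$
they do not depend on $\delta$ and are written $H(\beta)$.

The statement of the formula requires some notation. For $\beta=(s,d)$ put
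$r(\beta)=s$ and $n(\beta)=d-s(g_X-1)$, and let
\[
f_v(\beta)=(-1)^{vn(\beta)}\,v\,n(\beta),\qquad
g(\beta_1,\beta_2)=(-1)^{n(\beta_1)-n(\beta_2)}\big(n(\beta_1)-n(\beta_2)\big).
\]
Fix $\alpha=(r,e)\in\IZ_{\geq1}\times\IZ$ and $\delta_c>0$, and set
$\mu=(e+2\delta_c)/r$. For $v=0,1,2$ let
\[
\Gamma_v=\{(s,d)\in\IZ^2\ |\ 1\leq s\leq r,\ d+v\delta_c=\mu s\}.
\]
These sets are finite. For $l\geq1$ and $\beta\in\Gamma_v$, let
${\sf S}_l(\beta,v)$ be the set of sequences in $\Gamma_0^{l-1}\times\Gamma_v$
with sum $\beta$. Let ${\sf P}_l$ be the set of sequences
$(\alpha_1,\ldots,\alpha_{l+1})\in\Gamma_0^{l-1}\times\Gamma_1^2$ with sum $\alpha$
and $r(\alpha_l)>r(\alpha_{l+1})$. In \cite{CDP} these are called
$\mathcal{HN}_-(\beta,v,\delta_c,l,l-1)$ and
$\mathcal{HN}_-(\alpha,2,\delta_c,l+1,l-1)$. Finally, choose
$0<\delta_-<\delta_c<\delta_+$ so that
\begin{equation}\label{eq:close}
[\delta_-,\delta_+]\cap\{a/b\ |\ a,b\in\IZ,\ 1\leq b\leq 2r\}\subseteq\{\delta_c\},
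\end{equation}
and write $A_\pm=A_{\delta_\pm}$. The set of fractions in \eqref{eq:close} is
discrete, so the condition holds for all $\delta_\pm$ sufficiently close to
$\delta_c$.

\begin{theo}\label{main}
With the above notation,
\begin{equation}\label{eq:main}
\begin{aligned}
&A_-(\alpha,2)-A_+(\alpha,2)=
\sum_{l\geq2}\frac{1}{(l-1)!}\sum_{(\alpha_i)\in{\sf S}_l(\alpha,2)}
A_+(\alpha_l,2)\prod_{i=1}^{l-1}f_2(\alpha_i)H(\alpha_i)\\
&-\frac12\sum_{l\geq1}\frac{1}{(l-1)!}\sum_{(\alpha_i)\in{\sf P}_l}
g(\alpha_{l+1},\alpha_l)A_+(\alpha_l,1)A_+(\alpha_{l+1},1)
\prod_{i=1}^{l-1}f_2(\alpha_i)H(\alpha_i)\\
&+\frac12\sum_{(\alpha_1,\alpha_2)\in{\sf P}_1}g(\alpha_1,\alpha_2)
\prod_{j=1}^2\Bigg(\sum_{l\geq1}\frac{1}{(l-1)!}
\sum_{(\beta_i)\in{\sf S}_l(\alpha_j,1)}
A_+(\beta_l,1)\prod_{i=1}^{l-1}f_1(\beta_i)H(\beta_i)\Bigg),
\end{aligned}
\end{equation}
and all the sums are finite.
\end{theo}

Multiplying out the product over $j$ gives \cite[Thm. 1.1]{CDP} term by term.
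The proof consists of lemma (\ref{chamberlemma}) and section (\ref{wall}).

\begin{rema}
The invariants are defined through the integration map of Joyce and Song
\cite{JS}, which is a Lie algebra morphism once certain Behrend function
identities are known. These are proven in \cite[Sect. 7]{chamberI} for framing of
rank one, and their extension to higher rank is stated without proof in
\cite[Sect. 2.5]{CDP}. Section (\ref{behrend}) supplies a proof. It does not
involve stability, and a reader who accepts the construction of the invariants
in \cite{CDP} can omit it.
\end{rema}

\section{ADHM sheaves and their invariants}\label{adhm}

\subsection{Definitions and boundedness}\label{defs}
An ADHM sheaf $\CE$ consists of a coherent sheaf $E$ on $X$, a finite
dimensional vector space $V$, and morphisms
\[
\Phi_i:E\otimes M_i\to E\quad(i=1,2),\qquad
\phi:E\otimes M\to V\otimes\CO_X,\qquad \psi:V\otimes\CO_X\to E
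\]
with $[\Phi_1,\Phi_2]+\psi\phi=0$. Twists by identity maps of line bundles are
suppressed. A morphism is a pair of maps $E\to E'$, $V\to V'$ commuting with
these data. ADHM sheaves form an abelian category $\CC_\CX$, and those with $V=0$
are Higgs sheaves. The type of $\CE$ is
$(r(\CE),d(\CE),v(\CE))=(\mathrm{rk}\,E,\deg E,\dim V)$.

Let $\delta>0$. Put $\deg_\delta=d+\delta v$, and $\mu_\delta=\deg_\delta/r$ for
types of positive rank. An object $\CE$ with $r(\CE)\geq1$ is $\delta$-semistable if
\[
r(\CE)\deg_\delta(\CE')\leq r(\CE')\deg_\delta(\CE)
\]
for all subobjects $\CE'\subseteq\CE$. Note that $\deg_\delta$ is positive on
nonzero objects with $r=0$. The next lemma is needed only to define the
invariants. Its proof follows Nitsure's argument for Higgs bundles \cite{Nitsure}.

\begin{lemm}\label{bounded}
For fixed $\delta>0$ and fixed type $\gamma$ of rank $s\geq1$, the
$\delta$-semistable objects have $E$ locally free and form a bounded family.
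\end{lemm}

{\it Proof.}
The torsion subsheaf of $E$ is $\Phi_i$-invariant and killed by $\phi$. It
defines a subobject of rank zero, so it vanishes.

Let $c=\max(0,-\deg M_1,-\deg M_2)$. Let $E'$ be the first step of the
Harder-Narasimhan filtration of $E$ after which the slope drops by more than
$c$, or $E'=E$ if there is none. Then $\Hom(E'\otimes M_i,E/E')=0$, so $E'$ is
$\Phi_i$-invariant, and $\mu_{\max}(E)\leq\mu_{\min}(E')+(s-1)c$. If
$\mu_{\min}(E')>2g_X-2$, then $\phi$ kills $E'\otimes M$. In that case $(E',0)$ is
a subobject, and $\mu_{\min}(E')\leq\mu_\delta(\gamma)$. In all cases
\[
\mu_{\max}(E)\leq\max(2g_X-2,\mu_\delta(\gamma))+(s-1)c,
\]
which implies boundedness.
\hfill$\Box$

\subsection{Chamber structure near a wall}\label{chamber}
Let $\CA\subset\CC_\CX$ be the full subcategory consisting of zero and the
$\delta_c$-semistable objects of slope $\mu$. In terms of the additive function
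$\theta(\CE)=\deg_{\delta_c}(\CE)-\mu\,r(\CE)$, an object lies in $\CA$ if $\theta$
vanishes on it and is nonpositive on its subobjects. As in \cite{King}, it
follows that $\CA$ is an abelian subcategory closed under extensions, and that
a subobject of an object of $\CA$ lies in $\CA$ exactly when $\theta$ vanishes on
it. Nonzero objects of $\CA$ have positive rank. Hence $\CA$ has finite length,
and $\tau(\CE)=v(\CE)/r(\CE)$ is a slope function on it.

\begin{lemm}\label{chamberlemma}
Let $v\in\{0,1,2\}$ and $\beta=(s,d)\in\Gamma_v$.

$(i)$ An ADHM sheaf of type $(\beta,v)$ is $\delta_\pm$-semistable if and only if
it lies in $\CA$ and is semistable in $\CA$ for the slope function $\pm\tau$.

$(ii)$ If $(s',d',v')$ has $1\leq s'\leq s$, $0\leq v'\leq v$ and the same
$\delta_\pm$-slope as $(\beta,v)$, then it is proportional to $(\beta,v)$.
\end{lemm}

{\it Proof.}
For integers $(s',d',v')$ with $0\leq s'\leq s$ and $0\leq v'\leq v$, consider
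\[
L(\delta)=s(d'+\delta v')-s'(d+\delta v)=a+b\delta,\qquad
a=sd'-s'd,\quad b=sv'-s'v.
\]
Here $a,b$ are integers and $|b|\leq2r$. By \eqref{eq:close}, $L$ has no zero in
$[\delta_-,\delta_+]\setminus\{\delta_c\}$ unless $a=b=0$. This proves $(ii)$. It
also shows that $L(\delta_\pm)\leq0$ if and only if either $L(\delta_c)<0$, or
$L(\delta_c)=0$ and $\pm b\leq0$. Applying this to the types of all subobjects
gives $(i)$.
\hfill$\Box$

\subsection{Stack functions and invariants}\label{invariants}
Let $\obj$ be the algebraic stack of ADHM sheaves with $E$ locally free, and let
$\nu$ be its Behrend function. Let $(\SF,\ast)$ be Joyce's algebra of stack
functions on $\obj$; see \cite[Sect. 5]{J-II} and, for this category,
\cite[Sect. 2]{chamberII}. It is graded by type. The product parametrizes short
exact sequences, and the left factor will always be the subobject.

Semistability is an open condition, so by lemma (\ref{bounded}) the
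$\delta$-semistable objects of type $\gamma$ define an element
$\mfd_\delta(\gamma)\in\SF$. Set
\begin{equation}\label{eq:log}
\mfe_\delta(\gamma)=\sum_{l\geq1}\frac{(-1)^{l-1}}{l}
\sum_{\substack{\gamma_1+\cdots+\gamma_l=\gamma\\ \mu_\delta(\gamma_i)=\mu_\delta(\gamma)}}
\mfd_\delta(\gamma_1)\ast\cdots\ast\mfd_\delta(\gamma_l),
\end{equation}
where $\gamma_i\in\IZ_{\geq1}\times\IZ\times\IZ_{\geq0}$. The subscript $\delta$ is
dropped when $v=0$. Let ${\sf L}$ be the Lie algebra over $\IQ$ with a basis
element $\lambda(\gamma)$ for each type $\gamma$, and bracket
\[
\begin{aligned}
[\lambda(\gamma_1),\lambda(\gamma_2)]&=(-1)^{\chi(\gamma_1,\gamma_2)}
\chi(\gamma_1,\gamma_2)\,\lambda(\gamma_1+\gamma_2),\\
\chi\big((\beta_1,v_1),(\beta_2,v_2)\big)&=v_2n(\beta_1)-v_1n(\beta_2).
\end{aligned}
\]
In particular
\begin{equation}\label{eq:brackets}
\begin{aligned}
[\lambda(\beta_1,0),\lambda(\beta_2,v)]&=f_v(\beta_1)\,\lambda(\beta_1+\beta_2,v),\\
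[\lambda(\beta_1,1),\lambda(\beta_2,1)]&=g(\beta_1,\beta_2)\,\lambda(\beta_1+\beta_2,2).
\end{aligned}
\end{equation}

The invariants rest on two foundational results, which are quoted here as they
are in \cite{CDP}.

$(a)$ The subspace $\SFi\subset\SF$ of stack functions supported on virtual
indecomposables is a graded Lie subalgebra \cite[Sect. 5.2]{J-II}. It contains all
the elements $\mfe_\delta(\gamma)$ \cite[Thm. 8.7]{J-III}.

$(b)$ Integration against $\nu$ defines a graded linear map
$\Psi:\SFi\to{\sf L}$ \cite[Def. 5.13]{JS}. It sends an open substack of type
$\gamma$ which is a $\IC^\times$-gerbe over a space ${\sf X}$ to
$-\eu({\sf X},\nu_{\sf X})\lambda(\gamma)$. This map is a Lie algebra morphism
provided that the identities \eqref{eq:euler}--\eqref{eq:behB} below hold
\cite[Thm. 5.14]{JS}. That theorem is formulated for coherent sheaves, but its
proof uses the Calabi-Yau geometry only through these identities; see
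\cite[Sect. 5.2]{Jsurvey} and \cite[Sect. 5]{BrIntro}.

The ADHM invariants are then defined by
\begin{equation}\label{eq:defA}
\Psi(\mfe_\delta(\gamma))=-A_\delta(\gamma)\lambda(\gamma),\qquad
H(\beta)=A_\delta(\beta,0).
\end{equation}

To state the identities, let $\CE_1,\CE_2$ be points of $\obj$ of types
$\gamma_1,\gamma_2$. Let $\hom_{ij}$ and $\ext_{ij}$ be the dimensions of
$\Hom(\CE_i,\CE_j)$ and $\Ext^1(\CE_i,\CE_j)$ in $\CC_\CX$. Let $I_{ij}$ be the
integral over $\IP\,\Ext^1(\CE_i,\CE_j)$, with respect to the Euler
characteristic, of the value of $\nu$ on the middle term of the extension.

\begin{prop}\label{identities}
For all $\CE_1,\CE_2$,
\begin{align}
\hom_{12}-\ext_{12}-\hom_{21}+\ext_{21}&=\chi(\gamma_1,\gamma_2),\label{eq:euler}\\
\nu(\CE_1\oplus\CE_2)&=(-1)^{\chi(\gamma_1,\gamma_2)}\nu(\CE_1)\nu(\CE_2),\label{eq:behA}\\
I_{21}-I_{12}&=(\ext_{21}-\ext_{12})\,\nu(\CE_1\oplus\CE_2).\label{eq:behB}
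\end{align}
Consequently $\Psi$ is a Lie algebra morphism.
\end{prop}

The proof is given in section (\ref{behrend}).

\section{The wallcrossing formula}\label{wall}

\subsection{A stack function identity}\label{sfid}
In this section $\SF$ and ${\sf L}$ are taken modulo the ideals spanned by types
$(\beta,v)$ with $r(\beta)>r$ or $v>2$. All exponentials and logarithms below are
then finite sums. Write $\mfd_\pm,\mfe_\pm$ for $\mfd_{\delta_\pm},\mfe_{\delta_\pm}$,
and define
\[
\mfh=1+\sum_{\beta\in\Gamma_0}\mfd(\beta,0),\qquad
\mfg=\sum_{\beta\in\Gamma_0}\mfe(\beta,0),\qquad
\mfa_\pm=\sum_{\beta\in\Gamma_1}\mfd_\pm(\beta,1),
\]
\[
\mfp_\pm=1+\mfa_\pm+\sum_{\beta\in\Gamma_2}\mfd_\pm(\beta,2)
+\sum_{\substack{\beta_1,\beta_2\in\Gamma_1\\ \pm r(\beta_1)<\pm r(\beta_2)}}
\mfd_\pm(\beta_1,1)\ast\mfd_\pm(\beta_2,1).
\]
Equation \eqref{eq:log} says that $\mfg=\log\mfh$.

\begin{lemm}\label{conj}
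$\mfp_+\ast\mfh=\mfh\ast\mfp_-$.
\end{lemm}

{\it Proof.}
Since $\CA$ has finite length, each of its objects has a unique
Harder-Narasimhan filtration in $\CA$ for $\tau$, and another for $-\tau$.
Consider an object of rank at most $r$ with $v\leq2$. By lemma
(\ref{chamberlemma}) the factors for $\pm\tau$ are $\delta_\pm$-semistable. At most
one factor has $v=0$. It comes last for $\tau$ and first for $-\tau$. There are
at most two other factors. If there are two, they have types
$(\beta_1,1),(\beta_2,1)$, and the slopes decrease exactly when
$\pm r(\beta_1)<\pm r(\beta_2)$.

These are precisely the filtrations parametrized by $\mfp_+\ast\mfh$ and by
$\mfh\ast\mfp_-$. Conversely, $\CA$ is closed under extensions, so every such
filtration is the Harder-Narasimhan filtration of an object of $\CA$. Forgetting
the filtration is therefore an equivalence on groupoids of $\IC$-points, and so
preserves stack functions \cite[Sect. 3]{BrIntro}. Hence both products equal
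$1+\sum_{v=0}^2\sum_{\beta\in\Gamma_v}\mfd_{\delta_c}(\beta,v)$.
\hfill$\Box$

\begin{lemm}\label{loglemma}
One has $\log\mfp_\pm=\mfa_\pm+\mfb_\pm$, where
$\mfa_\pm=\sum_{\beta\in\Gamma_1}\mfe_\pm(\beta,1)$ and
\[
\mfb_\pm=\sum_{\beta\in\Gamma_2}\mfe_\pm(\beta,2)\mp\frac12
\sum_{\substack{\beta_1,\beta_2\in\Gamma_1\\ r(\beta_1)>r(\beta_2)}}
[\mfe_\pm(\beta_1,1),\mfe_\pm(\beta_2,1)].
\]
In particular $\mfa_\pm$ and $\mfb_\pm$ belong to $\SFi$.
\end{lemm}

{\it Proof.}
By lemma (\ref{chamberlemma}.$ii$), for $\beta$ in $\Gamma_1$, respectively
$\Gamma_2$, the definition \eqref{eq:log} reads
\[
\mfe_\pm(\beta,1)=\mfd_\pm(\beta,1),\qquad
\mfe_\pm(\beta,2)=\mfd_\pm(\beta,2)-\tfrac12\mfd_\pm(\beta/2,1)\ast\mfd_\pm(\beta/2,1).
\]
The last term is absent unless $\beta/2$ is integral. Since types with $v>2$
vanish,
\[
\log\mfp_\pm=\mfp_\pm-1-\tfrac12\,\mfa_\pm\ast\mfa_\pm .
\]
An element of $\Gamma_1$ is determined by its rank. Thus the diagonal terms of
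$-\frac12\mfa_\pm\ast\mfa_\pm$ turn $\mfd_\pm(\beta,2)$ into $\mfe_\pm(\beta,2)$,
and its other terms turn each ordered product in $\mfp_\pm$ into half of the
corresponding commutator.
\hfill$\Box$

\subsection{Wallcrossing for $v=2$}\label{proofmain}
For $\beta\in\Gamma_2$ let
\begin{equation}\label{eq:B}
B_\pm(\beta)=A_\pm(\beta,2)\pm\frac12
\sum_{\substack{\beta_1,\beta_2\in\Gamma_1,\ \beta_1+\beta_2=\beta\\ r(\beta_1)>r(\beta_2)}}
g(\beta_1,\beta_2)A_\pm(\beta_1,1)A_\pm(\beta_2,1).
\end{equation}

{\it Proof of Theorem (\ref{main}).}
By lemma (\ref{conj}), $\mfp_-=e^{-\mfg}\ast\mfp_+\ast e^{\mfg}$. Take logarithms
and separate the parts with $v=1$ and $v=2$. This gives
\begin{equation}\label{eq:ad}
\mfa_-=\exp(-\mathrm{ad}\,\mfg)\,\mfa_+,\qquad
\mfb_-=\exp(-\mathrm{ad}\,\mfg)\,\mfb_+ .
\end{equation}
These are relations in the Lie algebra $\SFi$, so $\Psi$ can be applied. By
\eqref{eq:defA}, \eqref{eq:brackets} and lemma (\ref{loglemma}),
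\[
\Psi(\mfa_\pm)=-\sum_{\beta\in\Gamma_1}A_\pm(\beta,1)\lambda(\beta,1),\qquad
\Psi(\mfb_\pm)=-\sum_{\beta\in\Gamma_2}B_\pm(\beta)\lambda(\beta,2),
\]
and $-\mathrm{ad}\,\Psi(\mfg)$ sends $\lambda(\beta,v)$ to
$\sum_{\beta'\in\Gamma_0}f_v(\beta')H(\beta')\lambda(\beta+\beta',v)$. Comparing
coefficients in \eqref{eq:ad} therefore yields, for $\beta\in\Gamma_1$,
\begin{align}
A_-(\beta,1)&=\sum_{l\geq1}\frac{1}{(l-1)!}\sum_{(\beta_i)\in{\sf S}_l(\beta,1)}
A_+(\beta_l,1)\prod_{i=1}^{l-1}f_1(\beta_i)H(\beta_i),\label{eq:one}\\
B_-(\alpha)&=\sum_{l\geq1}\frac{1}{(l-1)!}\sum_{(\alpha_i)\in{\sf S}_l(\alpha,2)}
B_+(\alpha_l)\prod_{i=1}^{l-1}f_2(\alpha_i)H(\alpha_i).\label{eq:two}
\end{align}

Now substitute \eqref{eq:B} on both sides of \eqref{eq:two}. Since $g$ is
antisymmetric, the right hand side becomes $A_+(\alpha,2)$ plus the first two sums
in \eqref{eq:main}. The left hand side is
\[
A_-(\alpha,2)-\frac12\sum_{(\alpha_1,\alpha_2)\in{\sf P}_1}
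g(\alpha_1,\alpha_2)A_-(\alpha_1,1)A_-(\alpha_2,1),
\]
which by \eqref{eq:one} is $A_-(\alpha,2)$ minus the third sum in \eqref{eq:main}.
This proves the formula. The sums are finite because the sets $\Gamma_v$ are
finite and no sequence has more than $r$ terms.
\hfill$\Box$

\section{Behrend function identities}\label{behrend}

This section proves proposition (\ref{identities}). The ADHM relation is linear
in $(\Phi_2,\phi)$, so $\obj$ has explicit algebraic critical charts. They are of
the kind familiar from $(-1)$-shifted cotangent spaces \cite{JT}; see also
\cite{KM} for unframed sheaves on local curves. The Milnor fibre argument is that
of \cite[Sect. 10]{JS}, with a flip in place of a blow-up. Much more general
identities have been proven by Bu \cite{Bu}, but they will not be needed.

\subsection{Critical charts}\label{charts}
Fix $\CE=\CE_1\oplus\CE_2$, with underlying bundle $E$ and vector space $V$.
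Choose an ample line bundle $\CO_X(1)$ and an integer $m$ so that $E(m)$ is
globally generated and $H^1(E(m))=0$, and put $N=h^0(E(m))$. Let $Q$ parametrize
the bundles $E'$ of the same rank and degree as $E$ which have these two
properties, together with a basis of $H^0(E'(m))$. This is a smooth open subscheme
of a Quot scheme, and $[Q/GL(N)]$ is open in the stack of vector bundles. Let
$\IE$ be the universal bundle, $\pi:Q\times X\to Q$ the projection, and
$G=GL(N)\times GL(V)$. Set
\[
F=\lochom(\IE\otimes M_1,\IE)\oplus\lochom(V\otimes\CO,\IE),
\]
so that
\[
F^\vee\otimes K_X=\lochom(\IE\otimes M_2,\IE)\oplus\lochom(\IE\otimes M,V\otimes\CO).
\]
For an effective divisor $D\subset X$ of large degree, the restriction map
\[
{\sf d}:C^0=\pi_*F(D)\longrightarrow C^1=\pi_*\big(F(D)|_D\big)
\]
is a $G$-equivariant complex of vector bundles on $Q$. It computes $R\pi_*F$ after
any base change. Let $U$ be the total space of $C^0\oplus(C^1)^\vee$, and let
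$Z\subset U$ be the critical scheme of the invariant function
\[
W(q,\xi,\eta)=\langle\eta,{\sf d}_q\xi\rangle .
\]

\begin{lemm}\label{chartlemma}
The quotient $[Z/G]$ is an open substack of $\obj$ containing $\CE$.
\end{lemm}

{\it Proof.}
The derivatives of $W$ along the fibres of $U\to Q$ vanish if and only if
${\sf d}\xi=0$ and ${\sf d}^\vee\eta=0$. By Serre duality this means that
$\xi=(\Phi_1,\psi)$ is a section of $F_q$ and $\eta=(\Phi_2,\phi)$ is a section of
$F_q^\vee\otimes K_X$.

At such a point take a tangent vector to $Q$, with Kodaira-Spencer class
$\kappa\in H^1(\locend\,\IE_q)$. Apply the derivative of ${\sf d}$ in this direction
to $\xi$, and project to $H^1(F_q)$. The result is the obstruction to extending
$\xi$, which up to an overall sign is $([\kappa,\Phi_1],\kappa\psi)$. Up to that sign,
the derivative of $W$ is therefore
\[
\int_X\mathrm{tr}\big(\Phi_2[\kappa,\Phi_1]\big)+\int_X\mathrm{tr}(\phi\kappa\psi)
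=\int_X\mathrm{tr}\big(\kappa\,([\Phi_1,\Phi_2]+\psi\phi)\big).
\]
The Kodaira-Spencer map of $Q$ is surjective. By Serre duality again, these
derivatives all vanish if and only if the ADHM relation holds. With relative
duality the same argument applies to points with values in any scheme. Thus $Z$
represents the ADHM sheaves with a point of $Q$ as underlying bundle and with
framing space $V$.
\hfill$\Box$

\subsection{Extension groups}\label{extensions}
Choose a point $p\in Z$ representing $\CE$, and let $q$ be its image in $Q$. The
stabilizer of $p$ is $\mathrm{Aut}(\CE)$. Let $T\simeq\IC^\times$ be the subgroup
acting with weight one on $\CE_1$ and trivially on $\CE_2$. Write $\sU=T_pU$ and
$\sZ=T_pZ$. Deformation theory gives $T$-equivariant exact sequences
\begin{gather}
0\to H^0(\locend\,E)\to\mathfrak{gl}_N\to T_qQ\to H^1(\locend\,E)\to0,\label{eq:seqQ}\\
0\to\Hom(\CE,\CE)\to\mathrm{Lie}\,G\to\sZ\to\Ext^1(\CE,\CE)\to0,\label{eq:seqZ}
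\end{gather}
and $\sU\simeq T_qQ\oplus C^0_q\oplus(C^1_q)^\vee$. Each of these representations
has the form $R=R_0\oplus R_+\oplus R_-$, with weights $0,1,-1$. For example
$\Ext^1(\CE,\CE)_+=\Ext^1(\CE_2,\CE_1)$. Put $\sigma(R)=\dim R_+-\dim R_-$, and
extend $\sigma$ additively to complexes. It changes sign under duality, so it
vanishes on $\mathfrak{gl}_N$ and on $\mathrm{Lie}\,G$.

\begin{lemm}\label{sigma}
One has $\sigma(\sZ)=\sigma(\sU)=\chi(\gamma_1,\gamma_2)$, and \eqref{eq:euler} holds.
\end{lemm}

{\it Proof.}
The Hessian of $W$ is an invariant form on $\sU$ with kernel $\sZ$. Hence $\sU/\sZ$
is self-dual and $\sigma(\sZ)=\sigma(\sU)$. By \eqref{eq:seqQ},
\[
\sigma(\sU)=\sigma(R\Gamma(F_q))-\sigma(R\Gamma(\locend\,E)).
\]
The bundles $\lochom(E_2,E_1)$ and $\lochom(E_1,E_2)$ have the same rank. By
Riemann-Roch, twisting $\locend\,E$ by $M_1^{-1}$ therefore does not change
$\sigma$. Only the summand $V^\vee\otimes E$ of $F_q$ remains, and it contributes
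$v_2\chi(E_1)-v_1\chi(E_2)=\chi(\gamma_1,\gamma_2)$. Finally, by \eqref{eq:seqZ} the
left hand side of \eqref{eq:euler} equals $\sigma(\sZ)$.
\hfill$\Box$

\subsection{Milnor fibres}\label{milnor}
Let $\MF_f(y)$ denote the Milnor fibre of a holomorphic function $f$ at $y$, and
put $\varphi_f(y)=1-\eu(\MF_f(y))$. The following standard facts will be used.

$(M1)$ On a smooth variety $Y$, the function $\varphi_f$ vanishes off the critical
scheme of $f$, and on that scheme it equals $(-1)^{\dim Y}$ times the Behrend
function. Behrend functions are multiplicative on products, and are multiplied by
$(-1)^k$ under smooth pullback of relative dimension $k$
\cite{Behrend}, \cite[Sect. 4]{JS}.

$(M2)$ Nearby cycles commute with proper direct image \cite[Sect. 4.2]{Dimca}.
Thus, if $\rho:Y'\to Y$ is a proper map of complex spaces, possibly singular, then
\[
\int_{y'\in\rho^{-1}(y)}\eu(\MF_{f\circ\rho}(y'))\,d\eu
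=\int_{z\in\MF_f(y)}\eu(\rho^{-1}(z))\,d\eu .
\]

Apply Luna's slice theorem \cite{Luna} to a $T$-invariant affine neighbourhood of
$p$. It identifies an invariant analytic neighbourhood of $p$ in $U$ with the
preimage in $\sU$ of a neighbourhood of the origin in
\[
Y=\sU/\!/T=\sU_0\times\{x\otimes y\ |\ x\in\sU_+,\ y\in\sU_-\}.
\]
The identification is equivariant, and its differential at $p$ is the identity.
The function $W$ descends to a holomorphic function $\overline W$ near $0\in Y$.
Write $W_0=W|_{\sU_0}$.

\medskip
{\it Proof of Proposition (\ref{identities}).}
Equation \eqref{eq:euler} is part of lemma (\ref{sigma}).

The circle in $T$ acts on $\MF_W(p)$ with fixed locus $\MF_{W_0}(p)$, so
$\varphi_W(p)=\varphi_{W_0}(p)$. The critical scheme of $W_0$ is the fixed scheme
$Z^T$ near $p$. This parametrizes direct sums of two ADHM sheaves with bases, so
it is a torsor over an open substack of $\obj\times\obj$ under the centralizer
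$G^T$. By $(M1)$ and lemma (\ref{chartlemma}),
\[
\nu(\CE)=(-1)^{\dim\sU-\dim G}\varphi_W(p),\qquad
\nu(\CE_1)\nu(\CE_2)=(-1)^{\dim\sU_0-\dim G^T}\varphi_W(p).
\]
Now $\dim G-\dim G^T$ is even, and $\dim\sU-\dim\sU_0\equiv\sigma(\sU)$ modulo $2$.
Lemma (\ref{sigma}) gives \eqref{eq:behA}.

For \eqref{eq:behB}, let $Y_\pm$ be the quotient by $T$ of the open subset of $\sU$
where the component in $\sU_\pm$ is nonzero. The action there is free, so the
Milnor fibres of $W$ and of the induced function on $Y_\pm$ have the same Euler
characteristics. The maps $Y_\pm\to Y$ are proper. Their fibres are $\IP(\sU_\pm)$
over points of $\sU_0\times\{0\}$, and single points elsewhere. Apply $(M2)$ to both
maps and the function $\overline W$, and subtract. The contributions from outside
$\sU_0\times\{0\}$ cancel, leaving $\sigma(\sU)\,\eu(\MF_{W_0}(p))$. Since
$\eu(\IP(\sU_\pm))=\dim\sU_\pm$, this can be written as
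\begin{equation}\label{eq:flip}
\int_{\IP(\sU_+)}\varphi_W\,d\eu-\int_{\IP(\sU_-)}\varphi_W\,d\eu
=\sigma(\sU)\,\varphi_{W_0}(p)=\sigma(\sU)\,\varphi_W(p).
\end{equation}

It remains to identify the two integrals. Along $\sU_+$, invariance of $W$ forces
its derivatives in the directions $\sU_+$, $\sU_0$, $\sU_-$ to be homogeneous of
degrees $-1$, $0$, $1$. The first two therefore vanish, since $p$ is critical, and
the third is the linear map given by the Hessian. Hence $Z\cap\sU_+=\sZ_+$.

For nonzero $x\in\sZ_+$, the orbit closure $\IC x$ carries a $T$-equivariant family
of ADHM sheaves with central fibre $\CE_1\oplus\CE_2$. By the Rees construction,
this family is obtained from an extension $0\to\CE_1\to\CE_x\to\CE_2\to0$ by
rescaling its class. Differentiating at the origin shows that the class is the
image of $x$ under the surjection $\sZ_+\to\Ext^1(\CE_2,\CE_1)$ of \eqref{eq:seqZ}.
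The kernel of this surjection has dimension $\dim\sZ_+-\ext_{21}$ and gives split
extensions. The rest of $\IP(\sZ_+)$ is a bundle of affine spaces over
$\IP\,\Ext^1(\CE_2,\CE_1)$. By $(M1)$,
\[
(-1)^{\dim\sU-\dim G}\int_{\IP(\sU_+)}\varphi_W\,d\eu
=(\dim\sZ_+-\ext_{21})\,\nu(\CE)+I_{21}.
\]
The same holds for $\sU_-$ with the indices exchanged. Equation \eqref{eq:flip}
thus becomes
\[
(\sigma(\sZ)-\ext_{21}+\ext_{12})\,\nu(\CE)+I_{21}-I_{12}=\sigma(\sU)\,\nu(\CE).
\]
Since $\sigma(\sZ)=\sigma(\sU)$, this is \eqref{eq:behB}.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Behrend} K.~Behrend.
Donaldson-Thomas type invariants via microlocal geometry.
{\em Ann. of Math.} 170 (2009), 1307--1338.

\bibitem{BrCurve} T.~Bridgeland.
Hall algebras and curve-counting invariants.
{\em J. Amer. Math. Soc.} 24 (2011), 969--998.

\bibitem{BrIntro} T.~Bridgeland.
An introduction to motivic Hall algebras.
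{\em Adv. Math.} 229 (2012), 102--138.

\bibitem{Bu} C.~Bu.
A motivic integral identity for $(-1)$-shifted symplectic stacks.
arXiv:2405.10092.

\bibitem{chamberII} W.-y. Chuang, D.-E. Diaconescu, and G.~Pan.
Chamber structure and wallcrossing in the ADHM theory of curves II.
arXiv:0908.1119.

\bibitem{CDP} W.-y. Chuang, D.-E. Diaconescu, and G.~Pan.
Rank two ADHM invariants and wallcrossing.
arXiv:1002.0579.

\bibitem{modADHM} D.-E. Diaconescu.
Moduli of ADHM sheaves and local Donaldson-Thomas theory.
arXiv:0801.0820.

\bibitem{chamberI} D.-E. Diaconescu.
Chamber structure and wallcrossing in the ADHM theory of curves I.
arXiv:0904.4451.

\bibitem{Dimca} A.~Dimca.
{\em Sheaves in Topology}. Universitext, Springer, 2004.

\bibitem{JT} Y.~Jiang and R.~P. Thomas.
Virtual signed Euler characteristics.
{\em J. Algebraic Geom.} 26 (2017), 379--397.

\bibitem{J-II} D.~Joyce.
Configurations in abelian categories. II. Ringel-Hall algebras.
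{\em Adv. Math.} 210 (2007), 635--706.

\bibitem{J-III} D.~Joyce.
Configurations in abelian categories. III. Stability conditions and identities.
{\em Adv. Math.} 215 (2007), 153--219.

\bibitem{J-IV} D.~Joyce.
Configurations in abelian categories. IV. Invariants and changing stability
conditions. {\em Adv. Math.} 217 (2008), 125--204.

\bibitem{Jsurvey} D.~Joyce.
Generalized Donaldson-Thomas invariants. arXiv:0910.0105.

\bibitem{JS} D.~Joyce and Y.~Song.
A theory of generalized Donaldson-Thomas invariants.
{\em Mem. Amer. Math. Soc.} 217 (2012), no.~1020.

\bibitem{King} A.~D. King.
Moduli of representations of finite dimensional algebras.
{\em Quart. J. Math. Oxford} 45 (1994), 515--530.

\bibitem{KM} T.~Kinjo and N.~Masuda.
Global critical chart for local Calabi-Yau threefolds. arXiv:2112.10052.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman.
Stability structures, motivic Donaldson-Thomas invariants and cluster
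transformations. arXiv:0811.2435.

\bibitem{Luna} D.~Luna.
Slices \'etales. {\em Bull. Soc. Math. France, M\'emoire} 33 (1973), 81--105.

\bibitem{MPS} J.~Manschot, B.~Pioline, and A.~Sen.
Wall crossing from Boltzmann black hole halos. arXiv:1011.1258.

\bibitem{Moz} S.~Mozgovoy.
Wall-crossing formulas for framed objects. arXiv:1104.4335.

\bibitem{Nitsure} N.~Nitsure.
Moduli space of semistable pairs on a curve.
{\em Proc. London Math. Soc.} 62 (1991), 275--300.

\bibitem{Reineke} M.~Reineke.
The Harder-Narasimhan system in quantum groups and cohomology of quiver moduli.
{\em Invent. Math.} 152 (2003), 349--368.

\bibitem{Stoppa} J.~Stoppa.
D0-D6 states counting and GW invariants. arXiv:0912.2923.

\bibitem{Toda2} Y.~Toda.
On a computation of rank two Donaldson-Thomas invariants. arXiv:0912.2507.

\bibitem{TodaHall} Y.~Toda.
Hall algebras in the derived category and higher rank DT invariants.
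arXiv:1601.07519.

\end{thebibliography}
\end{document}
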